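\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\mathbf{bu}}
\newcommand{\dtop}{\Delta^{\bullet}_{top}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
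\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Commuting matrices and semi-topological $K$-homology]{Commuting matrices and equivariant semi-topological $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Walker and Heller--Hornbostel comparing semi-topological and topological $K$-theories of complex varieties with a finite group action. The comparison in $K$-homology comes from a differential equation for commuting matrices, and it holds for singular varieties too.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thomason \cite{T1} proved that, with finite coefficients, the algebraic $K$-theory of a smooth complex variety becomes topological $K$-theory once the Bott element is inverted. He later extended this to varieties with a group action \cite{T2}. The semi-topological $K$-theory of Friedlander and Walker \cite{FW1, FW2} lies between the two theories and allows an integral form of the statement. Walker \cite{W} reached this integral form through homology. He identified the semi-topological $K$-homology of a smooth variety with its connective topological $K$-homology, and passed to cohomology by duality. Heller and Hornbostel \cite{HH} did the same equivariantly, for a finite group $G$.

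The central point of \cite{W} and \cite{HH} is that a certain space of sheaves of finite length on a variety $Y$ has the weak homotopy type of Segal's configuration space \cite{Se2}. This is proved there locally over the symmetric products of $Y$. In the equivariant case the proof uses hypercovers, \'etale linearizations of the stabilizer actions, contractions of polydisks, and an induction through fibrations between spaces of decompositions of representations. It requires $Y$ to be smooth.

\medskip

In this article a single deformation replaces all of these steps. We obtain \cite[Theorem 1.1]{HH} without its smoothness hypothesis; see Theorem \ref{thm:main} below.

\begin{theorem}\label{intro1}
For every quasi-projective complex $G$-variety $Y$, the natural comparison map
$$
\bu^{\mathfrak{c}}_{G}(S^{0},Y^{an})\longrightarrow \KK^{sst}_{G}(\C,Y)
$$
is a weak equivalence of $G$-spectra.
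\end{theorem}

If $Y\subseteq\C^d$ is affine, a sheaf of finite length on $Y$ is a commuting tuple of matrices $A_1,\dots,A_d$ satisfying the equations of $Y$. The configurations are the tuples of normal matrices. We deform the former to the latter along
$$
\dot A_k=\Big[A_k,\ \sum_l\,[A_l,A_l^*]\Big].
$$
This flow moves a tuple by conjugation, so it preserves the equations of $Y$. It commutes with unitary symmetries, so it is equivariant. A short computation shows that it converges uniformly.

The same deformation gives the second main theorem of \cite{HH}, proved below as Theorem \ref{thm:bott}.

\begin{theorem}\label{intro2}
For every smooth projective complex $G$-variety $X$, the natural comparison map
$$
K^{G,sst}_{*}(X,\C)[\beta_2^{-1}]\longrightarrow KU_G^{-*}(X^{an})
$$
is an isomorphism.
\end{theorem}

Here we write down an inverse, using the fact that a configuration can be tensored with a vector bundle which is only continuous. This avoids the composition pairings, transfers, Thom classes and equivariant Poincar\'e duality of \cite[Sections 5 and 6]{HH}.

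\medskip

The flow is well known. Up to a constant it is the negative gradient flow of the squared norm of a moment map, and the resulting retraction is a special case of the theorem of Neeman \cite{N} and Schwarz \cite{Sc}, whose proof uses the \L ojasiewicz inequality. Bergeron \cite{Be} applied their theorem to retract representations of nilpotent groups onto representations by normal matrices, extending a result of Pettet and Souto on commuting tuples. His is the closest earlier use of the method that we know. For one matrix the equation was considered by Haagerup, and it is studied in \cite{NS, I}. We quote none of these results. Instead we prove convergence directly from a version for tuples of an inequality of Henrici \cite{He}.

In the proof of Theorem \ref{intro2}, the use of the diagonal class and of a finite map to projective space is due to Walker \cite{W}. Comparisons of this kind for the topological $K$-theory of dg-categories are proved by other methods in \cite{Bl, HLP}. From \cite{HH} we take only the constructions needed to state the two theorems. We have nothing to add to the rigidity argument of \cite[Section 7]{HH}, which leads from Theorem \ref{intro2} to algebraic $K$-theory with finite coefficients.

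\medskip

The article is arranged as follows. Section \ref{sec:pre} recalls the spaces and spectra to be compared. Section \ref{sec:flow} treats the flow, and Section \ref{sec:comp} deduces Theorem \ref{intro1}. Section \ref{sec:bott}, which is not needed for that theorem, proves Theorem \ref{intro2}.

\textbf{Notation:} $G$ is a finite group and $V=\C[G]$. A variety is a quasi-projective scheme over $\C$, and $Y^{an}$ is its space of complex points. Representations are finite dimensional and unitary. We put $\underline{n}=\{1,\dots,n\}$.

\section{Preliminaries}\label{sec:pre}

\subsection{Weak equivalences}
A $G$-map is an equivariant weak equivalence if it is a weak equivalence on $H$-fixed points for all subgroups $H\subseteq G$. To reduce to affine varieties we use the following standard fact.

\begin{theorem}[{\cite[Theorem 6]{Mc}}]\label{thm:glue}
Let $f:B'\to B$ be a map of spaces, and let $\{B_i\}$ be an open cover of $B$ which is closed under finite intersections. If each $f^{-1}(B_i)\to B_i$ is a weak equivalence, then so is $f$.
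\end{theorem}

\subsection{Quotients and configurations}
Let $Y$ be a $G$-variety and $E$ a representation. The $U$-points of the $G$-variety $\GG_Y(E)$ are the quotients $E\otimes\OO_{Y\times U}\twoheadrightarrow M$ such that $M$ is finite and flat over $U$ and $E\otimes\OO_U\to (pr_U)_*M$ is surjective. It is an open subscheme of a Quot scheme.

Let $C(Y)$ be the algebra of continuous complex functions on $Y^{an}$. Let $\FF_Y(E)$ be the $G$-space of continuous, not necessarily unital, $*$-homomorphisms $z:C(Y)\to\End(E)$, with the topology of pointwise convergence. By the spectral theorem, $z(f)=\sum_i f(y_i)p_i$ for finitely many distinct points $y_i$, where the $p_i$ are the orthogonal projections onto nonzero, pairwise orthogonal subspaces $W_i\subseteq E$. We call $z=(y_i,W_i)$ a \emph{configuration} with support $\{y_i\}$. The $p_i$ define a quotient $E\otimes \OO_Y\to\bigoplus_i W_i\otimes\OO_{y_i}$, and this gives the equivariant comparison map
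\begin{equation}\label{eq:iota}
\iota:\FF_Y(E)\longrightarrow\GG_Y(E)^{an}.
\end{equation}
For $E=V^n$ these spaces are denoted $\FF^V_{Y^{an}}(n)$ and $\GG^V_Y(n)^{an}$ in \cite{HH}. Writing $W_i^*$ in place of $W_i$, as is done there, changes $\iota$ at most by complex conjugation on $V^n$, which is an automorphism of its source.

A commuting tuple of operators is \emph{normal} if it is diagonal in some orthonormal basis.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item If $U\subseteq Y$ is open, then $\FF_U(E)$ and $\GG_U(E)^{an}$ are the open subspaces of $\FF_Y(E)$ and $\GG_Y(E)^{an}$ consisting of the points supported in $U$.
\item Let $Y\subseteq\C^d$ be closed, with ideal $J$. Then $\GG_Y(E)^{an}$ is the space of pairs $(p,A)$, where $p\in\End(E)$ is an orthogonal projection and $A\in\End(E)^d$ is a commuting tuple such that
$$
A_k=pA_kp\quad\text{for all }k,\qquad f(A)p=0\quad\text{for all }f\in J.
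$$
The map $\iota$ is a homeomorphism onto the subspace where $A$ is normal.
\end{enumerate}
In particular $\iota$ is continuous.
\end{lemma}

\begin{proof}
(1) For $\GG$ this holds because the support of a family is finite over the base. Let $z$ be a configuration supported in $U$. Choose $\chi\in C(Y)$ with compact support $K\subseteq U^{an}$ and equal to $1$ on the support of $z$. Every $z'$ in the open neighborhood $\|z'(1-\chi)\|_{op}<1$ of $z$ is supported in $K$, so
\begin{equation}\label{eq:bound}
\|z'(f)\|_{op}\le\max_K|f|.
\end{equation}
Continuous functions on $K$ extend to $Y^{an}$, so $C(U)$ and $C(Y)$ define the same topology on this neighborhood.

(2) A point of $\GG_Y(E)$ is a quotient vector space $Q$ of $E$ together with a $\C[x_1,\dots,x_d]/J$-module structure on $Q$, and likewise in families. Thus $\GG_Y(E)$ is closed in the vector bundle $\End(Q)^d$ over the Grassmannian. Identify $Q$ with the orthogonal complement $pE$ of the kernel of $E\to Q$, and let $A_k$ be the action of $x_k$, extended by zero. This gives the stated description, in which $\iota(z)=(z(1),(z(x_k))_k)$. On normal pairs the functional calculus gives an inverse. It is continuous because a continuous function is a uniform limit, on bounded subsets of $Y^{an}$, of polynomials in the $x_k$ and $\bar x_k$.
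\end{proof}

By (\ref{eq:bound}), $z(f)$ is jointly continuous in $z$ and $f$. So the topology of $\FF_Y(E)$ is also the compact-open topology.

\subsection{The $K$-homology spectra}\label{sub:spectra}
Let $I$ be the category of the sets $\underline n$ and injections. An injection gives an isometric embedding $V^n\to V^{n'}$. This acts on configurations by taking images of subspaces, and on quotients by precomposition with its adjoint. The equivariant $\Gamma$-spaces of \cite[Section 3]{HH} are
\begin{align*}
\cA^{top}(\underline m_+)&=\big|\hocolim_{\underline n\in I}\ \Sing_\bullet\FF_{\underline m\times Y}(V^n)\big|,\\
\cA^{sst}(\underline m_+)&=\big|\hocolim_{\underline n\in I}\ \Hom(\dtop,\GG_{\underline m\times Y}(V^n))\big|.
\end{align*}
A based map $\underline m_+\to\underline m'_+$ discards the part of a configuration or sheaf lying over elements sent to the base point, and pushes the rest forward. For a variety $Z$, the set $\Hom(\Delta^q_{top},Z)$ is defined as the colimit of $\Hom(U,Z)$ over all continuous maps $\Delta^q_{top}\to U^{an}$. It is simply the set of continuous maps $\Delta^q_{top}\to Z^{an}$. Hence $\iota$ induces a map of $\Gamma$-spaces $\cA^{top}\to\cA^{sst}$, natural in $Y$.

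An equivariant $\Gamma$-space $\cA$ extends to the category $\Gamma_G$ of finite based $G$-sets. If $S$ is $\underline m_+$ with the action $\rho:G\to\Sigma_m$, then $\cA(S)$ is $\cA(\underline m_+)$ with $G$ acting through $(1,\rho):G\to G\times\Sigma_m$. Following Shimakawa \cite{Sh}, the value of the associated $G$-spectrum at a real representation $W$ is the bar construction $|B(S^W,\Gamma_G,\cA)|$. The spectra associated to $\cA^{top}$ and $\cA^{sst}$ are, by definition, $\bu^{\mathfrak c}_G(S^0,Y^{an})$ and $\KK^{sst}_G(\C,Y)$.

\section{Commuting matrices}\label{sec:flow}

Let $E$ be a Hermitian space of dimension $r$. For $A=(A_1,\dots,A_d)\in\End(E)^d$ put
$$
\|A\|^2=\sum_k\tr(A_kA_k^*),\qquad \mu(A)=\sum_k[A_k,A_k^*].
$$
The operator $\mu(A)$ is Hermitian, and we measure it in the same Frobenius norm.

Suppose that $A$ is commuting. Then the matrices $A_k=(a^k_{ij})$ are all upper triangular in some orthonormal basis. Their diagonal entries form the joint eigenvalues $\lambda_1,\dots,\lambda_r\in\C^d$, which depend up to order only on the conjugacy class of $A$. Put
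$$
\nu(A)=\|A\|^2-\sum_i|\lambda_i|^2=\sum_k\sum_{i<j}|a^k_{ij}|^2 .
$$

\begin{lemma}[cf.\ \cite{He}]\label{lem:henrici}
If $A$ is commuting, then $\nu(A)\le r^{3/2}\|\mu(A)\|$. Consequently $A$ is normal if and only if $\mu(A)=0$.
\end{lemma}

\begin{proof}
In the basis above, let $D$ be the diagonal matrix with entries $1,\dots,r$. Then
$$
\nu(A)\le\sum_k\sum_{i<j}(j-i)|a^k_{ij}|^2=-\tr(D\mu(A))\le\|D\|\,\|\mu(A)\|,
$$
and $\|D\|\le r^{3/2}$.
\end{proof}

\begin{proposition}\label{prop:flow}
For a commuting tuple $A$, the equation
\begin{equation}\label{eq:flow}
\dot A_k=[A_k,\mu(A)]
\end{equation}
has a solution $A(t)$ for all $t\ge0$ with $A(0)=A$. It has the following properties.
\begin{enumerate}
\item Each $A(t)$ is conjugate to $A$. If $A$ is normal, then $A(t)=A$.
\item As $t\to\infty$, the tuple $A(t)$ converges to a normal tuple $A(\infty)$, uniformly in $A$. Hence $(A,t)\mapsto A(t)$ is continuous for $t\in[0,\infty]$.
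\item The map $A\mapsto A(t)$ commutes with conjugation by $U(E)$, and with the action $A_k\mapsto\sum_lu_{kl}A_l$ of $U(d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along a solution, write $m=\|\mu(A(t))\|$ and $v=\|\dot A(t)\|$. For any tuple $B$, cyclicity of the trace and $[A_k^*,\mu]=-\dot A_k^*$ give
$$
\sum_k\tr\big(\mu\,[B_k,A_k^*]\big)=\sum_k\tr\big(B_k[A_k^*,\mu]\big)=-\sum_k\tr(B_k\dot A_k^*).
$$
Take $B=A$, and then $B=\dot A$. Since $\tr(\mu\dot\mu)=2\re\sum_k\tr(\mu[\dot A_k,A_k^*])$, we obtain
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\|A\|^2=-2m^2,\qquad \frac{d}{dt}m^2=-4v^2 .
\end{equation}
So $\|A\|$ does not increase, and the solution exists for all $t\ge0$.

Let $g(t)\in GL(E)$ solve the linear equation $\dot g=g\,\mu(A(t))$ with $g(0)=1$. Then $gA_k(t)g^{-1}$ has derivative zero. Together with Lemma \ref{lem:henrici} this proves (1). Part (3) holds because $\mu$ is $U(E)$-equivariant and $U(d)$-invariant.

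For (2) we may assume that $m$ never vanishes, since otherwise the solution is constant. Put $h=\nu+m$ and $c=1+r^{3/2}$, so that $m\le h\le cm$ by Lemma \ref{lem:henrici}. The joint eigenvalues are constant by (1), so (\ref{eq:deriv}) gives
$$
-\dot h=2m^2+2v^2/m .
$$
We use this twice. First, $-\dot h\ge2h^2/c^2$, and therefore $h(t)\le c^2/(2t)$. Second, the inequality between the arithmetic and geometric means gives $-\dot h\ge4v\sqrt m\ge4v\sqrt{h/c}$, that is, $v\le-\frac{\sqrt c}{2}\frac{d}{dt}\sqrt h$. Hence
$$
\int_t^\infty v\ \le\ \tfrac12\sqrt{c\,h(t)}\ \le\ c^{3/2}\,t^{-1/2}.
$$
The bound does not depend on $A$, which proves uniform convergence. The limit is commuting, and $\mu(A(\infty))=0$ because $m\le h\to0$. So it is normal.
\end{proof}

\section{The comparison theorem in $K$-homology}\label{sec:comp}

In this section we prove the following result.

\begin{theorem}\label{thm:main}
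Let $Y$ be a $G$-variety. The map $\bu^{\mathfrak c}_G(S^0,Y^{an})\to\KK^{sst}_G(\C,Y)$ induced by $\iota$ is an equivariant weak equivalence at every level, and hence a weak equivalence of $G$-spectra.
\end{theorem}

We first prove the corresponding statement for spaces.

\begin{theorem}\label{thm:space}
For every finite group $G$, every $G$-variety $Y$ and every representation $E$, the map $\iota:\FF_Y(E)\to\GG_Y(E)^{an}$ is an equivariant weak equivalence. If $Y$ is affine, it is the inclusion of an equivariant strong deformation retract.
\end{theorem}

\begin{proof}
Let $Y$ be affine. Embed it as a closed invariant subscheme of a unitary representation $\C^d$, and use the coordinates of Lemma \ref{lem:coord}(2). Consider
$$
(p,A)\longmapsto(p,A(t)),\qquad t\in[0,\infty].
$$
The flow (\ref{eq:flow}) preserves the subspace $\End(pE)^d$, and restricts there to the flow for the Hermitian space $pE$. So for $t<\infty$ the tuple $A(t)$ is conjugate to $A$ by an element of $GL(pE)$, and $(p,A(t))$ lies in $\GG_Y(E)^{an}$. The same is true for $t=\infty$, as the defining conditions are closed. By Proposition \ref{prop:flow} we have a strong deformation retraction onto $\FF_Y(E)$. An element $g\in G$, with matrix $(g_{kl})\in U(d)$, acts by
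$$
p\mapsto gpg^{-1},\qquad A_k\mapsto\sum_lg_{kl}\,gA_lg^{-1}.
$$
So the deformation is equivariant, by Proposition \ref{prop:flow}(3).

Now let $Y$ be arbitrary. Since $Y$ is quasi-projective, every finite subset lies in an invariant affine open $U\subseteq Y$, and these open sets are closed under finite intersections. By Lemma \ref{lem:coord}(1), the sets $\GG_U(E)^{an}$ form an invariant open cover of $\GG_Y(E)^{an}$ which is closed under finite intersections. Their preimages under $\iota$ are the $\FF_U(E)$. Now apply Theorem \ref{thm:glue} to the $H$-fixed points, for each $H\subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:space} to the group $G\times\Sigma_m$, the variety $\underline m\times Y$ and the representations $V^n$. Singular complexes, homotopy colimits and realizations commute with fixed points and preserve weak equivalences. So $\cA^{top}(\underline m_+)\to\cA^{sst}(\underline m_+)$ is a $G\times\Sigma_m$-weak equivalence between equivariant CW complexes, hence an equivariant homotopy equivalence. It follows that $\cA^{top}(S)\to\cA^{sst}(S)$ is a $G$-homotopy equivalence for every $S\in\Gamma_G$. The map
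$$
B(S^W,\Gamma_G,\cA^{top})\longrightarrow B(S^W,\Gamma_G,\cA^{sst})
$$
is then a $G$-homotopy equivalence in each simplicial degree. The degeneracies on both sides are $G$-cofibrations, so its realization is an equivariant weak equivalence.
\end{proof}

\begin{remark}
For a based $G$-CW complex $B$, the functor $\Map_*(B,-)$ preserves equivariant weak equivalences. The same proof therefore shows that the bivariant map $\bu^{\mathfrak c}_G(B,Y^{an})\to\KK^{qtop}_G(B,Y)$ of \cite[Section 4]{HH} is a weak equivalence for every $G$-variety $Y$.
\end{remark}

\section{Inverting the Bott element}\label{sec:bott}

Throughout this section $X$ is a smooth projective $G$-variety, $T$ is a finite CW complex and $U$ is a variety. The actions on $T$ and $U$ are trivial. We often write $X$ for $X^{an}$. Our goal is the following.

\begin{theorem}\label{thm:bott}
The comparison map $\phi:K^{G,sst}_*(X,\C)[\beta_2^{-1}]\to KU_G^{-*}(X^{an})$ is an isomorphism.
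\end{theorem}

\subsection{Families of bundles}
We recall the objects in the statement, in the form used in \cite{FW2}; see \cite[Section 3.2]{HH} for the translation from $\Gamma$-spaces. The $G$-bundles on $X$ presented as quotients of $V^n\otimes\OO_X$ are parametrized by a countable disjoint union of varieties. Let $\VV_n$ be its analytic space. Direct sum makes $\VV=\colim_n\VV_n$ an $E_\infty$-space, and $K^{G,sst}_*(X,\C)$ is the homotopy of its group completion $\Omega B\VV$. Let $R^*$ be the associated cohomology theory, so that
$$
R^0(T)=[T,\Omega B\VV],\qquad K^{G,sst}_q(X,\C)=\widetilde R^0(S^q).
$$
The product on $R^*$ is induced by the tensor product of bundles. The comparison map is the multiplicative transformation $\phi:R^*(T)\to KU_G^*(X\times T)$ taking a family $T\to\VV$ to its underlying topological $G$-bundle. Up to sign, the Bott element $\beta_2\in\widetilde R^0(\P^1)$ is the class $\OO_{\P^1}(1)-1$.

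A $G$-bundle is \emph{globally generated} if it is an equivariant quotient of some $V^n\otimes\OO$. Any $G$-variety $S$ carries an ample $G$-line bundle $H$ generated by finitely many invariant sections, say $N$ of them: pull one back from $S/G$. The Koszul complex of these sections,
\begin{equation}\label{eq:koszul}
0\to\OO\to H^{\oplus N}\to\dots\to H^{\otimes N}\to0,
\end{equation}
is exact, and all its terms and images are globally generated. It gives $(1-[H])^N=0$, so $[H]^{-1}$ is a polynomial in $[H]$. For any $G$-bundle $F$, the bundle $F\otimes H^k$ is globally generated when $k\gg0$. Hence globally generated bundles generate the group $K_0^G(S)$.

\begin{lemma}\label{lem:fam}
\begin{enumerate}
\item The group $R^0(T)$ is generated by the classes of maps $T\to\VV_n$.
\item A continuous map $f:T\to U^{an}$ induces a ring homomorphism
$$
f^*:K_0^G(X\times U)\to R^0(T)
$$
which sends a quotient of $V^n\otimes\OO$ to the class of the family it defines. It is natural in $T$ and $U$ and depends only on the homotopy class of $f$. The composite $\phi f^*$ is the pullback of the underlying topological class.
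\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the group completion theorem in the following form \cite{MS, RW}. If $M$ is a homotopy commutative topological monoid and $M_\infty$ is the telescope of the translations by a cofinal sequence of elements, then $M_\infty\to\Omega BM$ is acyclic. This applies to a monoid model of $\VV$, as $\pi_0\VV$ is countable.

Let $a,b$ be loops in $\VV_n$ based at $w$. In $\VV_{2n}$ the loops $a\oplus w$ and $w\oplus b$ commute. Rotating the two summands of $V^n\oplus V^n$ into each other fixes $w\oplus w$ and deforms $w\oplus b$ into $b\oplus w$. So $a$ and $b$ commute in the telescope. The telescope thus has abelian fundamental groups, and the acyclic map to $\Omega B\VV$ is a weak equivalence. Since $T$ is compact, every element of $R^0(T)$ is the class of a map to some $\VV_n$ minus the class of a constant map.

(2) A surjection $q:V^n\otimes\OO\to F$ on $X\times U$ defines a map $T\to\VV_n$. Its class $\cl F$ does not depend on $q$. Indeed, if $q'$ is a second choice, then $((1-t)q,tq')$ is surjective for all $t$, and $(0,q')$ is homotopic to $(q',0)$ because $GL_{n+n'}(\C)$ is connected. By definition $\cl-$ respects direct sums and tensor products.

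Let $0\to F'\xrightarrow{i}F\to F''\to0$ be an exact sequence of globally generated bundles. The cokernel of $(t,-i):F'\to F'\oplus F$ is a globally generated bundle on $X\times U\times\A^1$. It restricts to $F$ at $t=1$ and to $F'\oplus F''$ at $t=0$. Hence $\cl F=\cl{F'}+\cl{F''}$.

Now (\ref{eq:koszul}) gives $(1-\cl H)^N=0$, so $\cl H$ is a unit. For an arbitrary $G$-bundle $F$ put $f^*[F]=\cl{F\otimes H^k}\cl H^{-k}$ with $k\gg0$. This is independent of $k$, additive in exact sequences and multiplicative, and it equals $\cl F$ when $F$ is globally generated. The remaining assertions are clear for such $F$, and these generate $K_0^G(X\times U)$.
\end{proof}

\subsection{Twisting configurations}
Let $M$ be a $G$-sheaf on $X\times U$ which is finite and flat over $U$. For a $G$-bundle $L$ on $X\times X$, define a $G$-bundle on $X\times U$ by
$$
L/M=(pr_{13})_*(pr_{12}^*L\otimes pr_{23}^*M).
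$$
This is exact in $L$ and commutes with base change in $U$. Choose a finite resolution $L_\bullet\to\OO_\Delta$ of the diagonal by $G$-bundles, and let $\delta\in K_0^G(X\times X)$ be its class. Since $\OO_\Delta$ is flat over the second factor, $L_\bullet/M$ is a resolution of $M$. Thus $M$ has a class $[M]=\delta/M$ in $K_0^G(X\times U)$. Being the class of a resolution by bundles, it is compatible with direct sums and with tensoring by bundles.

Let $Z(E)=\GG_X(E)^G$, and let $\MM$ be the universal $G$-sheaf on $X\times Z(E)$. A continuous map $z:T\to Z(E)^{an}$ has a homotopy invariant class
$$
\cl z=z^*[\MM]\in R^0(T).
$$
Suppose now that $z$ takes values in $\FF_X(E)^G$, and let $F$ be a topological $G$-bundle on $X\times T$. Write $F$ as the image of an equivariant family of orthogonal projections $e:X\times T\to\End(E')$, for some representation $E'$ \cite{Se1}. Define $z\otimes F:T\to\FF_X(E\otimes E')^G$ by
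$$
(z\otimes F)_t(f)=(z_t\otimes1)\big(f\cdot e(-,t)\big).
$$
This is continuous by (\ref{eq:bound}). It replaces the configuration $z_t=(x_i,W_i)$ by $(x_i,W_i\otimes F_{(x_i,t)})$.

\begin{proposition}\label{prop:twist}
Let $z:T\to\FF_X(E)^G$ be continuous. Then $F\mapsto\cl{z\otimes F}$ defines a homomorphism $s:KU_G^0(X\times T)\to R^0(T)$, and
$$
s(\phi(a))=\cl z\,a,\qquad \phi(s(b))=\phi(\cl z)\,b
$$
for all $a\in R^0(T)$ and $b\in KU_G^0(X\times T)$.
\end{proposition}

\begin{proof}
Two families of projections with isomorphic images become homotopic after adding zero blocks, and adding a zero block does not change the sheaves. A direct sum of projections gives the direct sum of the sheaves. So $s$ is a well-defined homomorphism.

For the first identity we may assume, by Lemma \ref{lem:fam}, that $a=f^*[F]$, where $f:T\to U^{an}$ and $F$ is an algebraic quotient bundle of $E'\otimes\OO_{X\times U}$. The rule $(M,u)\mapsto M\otimes F_u$ defines a morphism $Z(E)\times U\to Z(E\otimes E')$, under which the universal sheaf pulls back to $\MM\otimes F$. Its composite with $(z,f)$ is exactly the twist of $z$ by $f^*F$, if we take for $e$ the projection onto the orthogonal complement of the kernel of $E'\to F$. Hence
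$$
s(\phi(a))=(z,f)^*([\MM][F])=\cl z\,a .
$$

For the second identity, let $L$ be a topological $G$-bundle on $X\times X\times T$, given by a family of projections $\ell$ in a representation $E'$. The projections $(z_t\otimes1)(\ell(x,-,t))$ define a $G$-bundle $L/z$ on $X\times T$, with fibers $\bigoplus_iW_i\otimes L_{(x,x_i,t)}$. As above, $L\mapsto L/z$ induces a homomorphism on $KU_G^0$. If $L$ is an algebraic quotient bundle of $E'\otimes\OO_{X\times X}$, then $L/z$ and $z^*(L/\MM)$ are the same quotient of the trivial bundle with fiber $E\otimes E'$. Such $L$ generate $K_0^G(X\times X)$, so
$$
\phi(\cl z)=\delta/z
$$
for every family of configurations $z$.

Let $F_1,F_2$ be the pullbacks of a topological $G$-bundle $F$ along the two projections $X\times X\times T\to X\times T$. They are isomorphic on $\Delta\times T$, and hence on a closed invariant neighborhood $N$ of it \cite{Se1}. The class $\delta$ vanishes on the closure $N'$ of the complement of $N$, since $L_\bullet$ is exact there. So $\delta\cdot(F_1-F_2)$ comes from the relative group $KU_G^0(X\times X\times T,N\cup N')=0$. Therefore
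$$
\phi(s(F))=\delta/(z\otimes F)=(\delta F_2)/z=(\delta F_1)/z=(\delta/z)\cdot F=\phi(\cl z)\cdot F .\qedhere
$$
\end{proof}

\subsection{The inverse map}
It remains to find a family $z$ whose class can be cancelled.

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Both theories take disjoint unions to products, so we may assume that $X$ has pure dimension $d$. Noether normalization of $X/G$ gives a finite invariant morphism $\pi:X\to\P^d$. It is flat because $X$ is smooth. Choose $n$ such that $(\pi_*\OO_X)(n)$ is generated by its space $E$ of global sections. Then the sheaf
$$
M=(\pi\times1)^*\big(\OO_{\Delta_{\P^d}}(0,n)\big)
$$
on $X\times\P^d$ defines a morphism $\P^d\to Z(E)$. By Theorem \ref{thm:space}, this is homotopic to a map $z:\P^d\to\FF_X(E)^G$. Thus $\cl z\in R^0(\P^d)$ is the image of $[M]$.

Put $y=1-[\OO(0,-1)]\in K_0(\P^d\times\P^d)$. By the projective bundle formula,
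$$
[\OO_{\Delta_{\P^d}}(0,n)]=\sum_{j=0}^du_j\,y^j
$$
with $u_j\in K_0(\P^d)$ coming from the first factor. The restriction of this class to $\{pt\}\times\P^d$ is the class $y^d$ of a point. So $u_d$ has rank one, and is therefore a unit. Pulling back along the flat map $\pi\times1$, we find that $\cl z=\sum_j\pi^*(u_j)\,y^j$, where $u=\pi^*u_d$ is a unit of $R^0(pt)$.

The localization $R_\beta^*=R^*[\beta_2^{-1}]$ is a multiplicative cohomology theory on finite complexes, and $\phi$ extends to it. The class $y\in\widetilde R^0(\P^d)$ restricts on $\P^1$ to $\pm\beta_2$, which is now invertible. So the usual induction over the cells of $\P^d$ (cf.\ \cite[Part II, Lemma 2.5]{Ad}) shows that $R^0_\beta(\P^d\times T)$ is free over $R^0_\beta(T)$ on $1,y,\dots,y^d$. The same holds for the theory $KU_G^*(X\times-)$. In both theories let $\tau$ denote the coefficient of $y^d$. Then $\tau\phi=\phi\tau$.

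Apply Proposition \ref{prop:twist} to the pullback of $z$ to $\P^d\times T$, and define
$$
\sigma:KU_G^0(X\times T)\to R^0_\beta(T),\qquad \sigma(b)=u^{-1}\,\tau\big(s(pr^*b)\big).
$$
For $a\in R^0(T)$ and $b\in KU_G^0(X\times T)$ we obtain
$$
\sigma(\phi(a))=u^{-1}\tau(\cl z\,a)=a,\qquad \phi(\sigma(b))=\phi(u)^{-1}\tau(\phi(\cl z)\,b)=b,
$$
the first equality holding in $R^0_\beta(T)$. Now take $T=S^q$ with $q\ge0$. The first identity shows that the kernel of $K_q^{G,sst}(X,\C)\to KU_G^{-q}(X)$ dies when $\beta_2$ is inverted. The second shows that the localized map is surjective in degree $q$. Since $\beta_2$ is invertible on both sides, the localized map is bijective in all degrees.
\end{proof}

\end{document}
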